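\documentclass[prd,onecolumn,12pt,amsmath,amssymb]{revtex4-2}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Nk}{\mathcal N}
\newcommand{\F}{\mathcal F}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{Optimal size of neural networks for topological defects formed in a quantum phase transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Restricted Boltzmann machines with a few hidden neurons per spin reproduce numerically the first three kink cumulants of a quenched quantum Ising chain. We prove that a fixed number of neurons per spin remains sufficient for arbitrarily slow quenches, and we determine how the smallest adequate network scales. Let $\xi\propto\tau^{1/2}$ be the mean kink spacing after a quench of time scale $\tau$, and let $\tau\to\infty$. When the number of spins $N$ is proportional to $\xi$, a translation-invariant network with two hidden neurons per spin represents the final wave function with fidelity tending to one. In arbitrarily long chains, three per spin reproduce every kink cumulant, the kink-kink correlations and all spin-flip-invariant observables on the scale $\xi$. Without translation invariance, the least number of hidden neurons is $\Theta(\log N)$ in the first regime, and their least density is $\Theta(\tau^{-1/2}\log\tau)$ in the second. The size of the network therefore obeys its own Kibble-Zurek law and decreases as the quench slows down.
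\end{abstract}
\maketitle

{\bf Keywords:} Neural networks, Restricted Boltzmann machine, Transverse-field quantum Ising model, Kibble-Zurek mechanism

\section{Introduction}

A many-body wave function has exponentially many amplitudes, and every practical description must compress them. Carleo and Troyer \cite{CT} showed that a restricted Boltzmann machine (RBM) can do this for both ground states and dynamics. Its cost is set by the number $M$ of hidden neurons, or by their density $\alpha=M/N$. For a given physical process, the required $\alpha$ is usually found by trial.

A sweep through a critical point is a demanding test. By the Kibble-Zurek mechanism (KZM) \cite{KZ}, it leaves defects whose spacing diverges with the quench time. For the one-dimensional transverse-field quantum Ising model (TFQIM), the density \cite{Dz}, the counting statistics \cite{dC} and the correlations \cite{ND} of these kinks are known. Shi and Zhang \cite{SZ} simulated this quench with a translation-invariant RBM at $\alpha=2$ and $4$. For $N\le100$ and $\tau\le16$ they recovered the energy, the kink-kink correlation and three cumulants. Their fitted cumulant exponents were $-0.58$, $-0.61$ and $-0.64$, against the predicted $-1/2$.

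Critical sweeps have also been simulated with autoregressive networks \cite{Don}, in two dimensions \cite{Sch,Mau} and in three \cite{Naik}. These studies are numerical and do not determine the network size needed as $\tau\to\infty$. For sudden quenches of a nonintegrable chain, the size was observed to grow exponentially with time \cite{LP}. General theorems give networks of polynomial size under hypotheses on the state, such as decay of conditional correlations \cite{Yang} or bounded Walshness \cite{Paul}. We know of no earlier matching upper and lower bounds for a Kibble-Zurek state.

In this paper we obtain such bounds for the state at the end of the quench of Ref.~\cite{SZ}. We first prove that the architecture used there is asymptotically exact, for cumulants of every order. We then show that, without translation invariance, of order $\log\xi$ hidden neurons per kink are necessary and sufficient. The networks are constructed explicitly, and no training is involved.

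\section{Results}

\subsection{Quantum quench of TFQIM}

Take a ring with an even number $N$ of spins and
\begin{equation}
H=-\sum_{x=1}^N\left(\sigma^z_x\sigma^z_{x+1}+h\,\sigma^x_x\right),\qquad h=-t/\tau,\qquad -2\tau\le t\le0 .
\end{equation}
The system starts in its ground state. Let $\psi(s)$, $s\in\{\pm1\}^N$, be the exact state at $t=0$ in the $\sigma^z$ basis. Put
\[
n_x=\tfrac12(1-s_xs_{x+1}),\qquad \Nk=\sum_xn_x,\qquad \xi=2\pi\sqrt{2\tau}.
\]
Let $\kappa_q$ be the $q$th cumulant of the pair number $\Nk/2$. The excitation energy is $4\kappa_1$. With $\bar n=\av{\Nk}/N$, the kink-kink correlation is $C_r=(N\bar n^2)^{-1}\sum_x\av{n_xn_{x+r}}-1$.

The $q$th cumulant of a Bernoulli variable is $P_q(p)=\sum_{j=1}^q(-1)^{j-1}(j-1)!\,S(q,j)\,p^j$, where $S$ denotes Stirling numbers of the second kind. The known statistics \cite{dC}, which also follow from Lemma~\ref{modes} below, give as $\tau\to\infty$
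\begin{align}
\kappa_q(\psi)&\to\sum_{m\ge1}P_q\big(e^{-\pi(2m-1)^2/4L^2}\big)&&\text{if }N/\xi\to L,\label{kfin}\\
\frac{2\xi}{N}\,\kappa_q(\psi)&\to\sum_{j=1}^q\frac{(-1)^{j-1}(j-1)!\,S(q,j)}{\sqrt j}&&\text{if }N/\xi\to\infty.\label{kinf}
\end{align}

An RBM state is a normalized vector
\begin{equation}\label{rbm}
\Psi(s)\propto e^{a\cdot s}\prod_{i=1}^M2\cosh(b_i+w_i\cdot s)
\end{equation}
with complex parameters. It \emph{has $\alpha$ filters} if $a$ is uniform and its hidden neurons are the $N$ translates of each of $\alpha$ neurons. This is the translation-invariant architecture of Refs.~\cite{CT,SZ}. Filters with zero weights can always be added.

\subsection{Wave function at the end of the quench}

To control unbounded observables we use the norm $\|f\|_*=\|e^{\Nk}f\|$. For normalized states, the Cauchy-Schwarz inequality and $\Nk^m\le m!\,e^{\Nk}$ give
\begin{equation}\label{mom}
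\sum_s\Nk(s)^m\,\big||\Psi(s)|^2-|\Psi'(s)|^2\big|\le2\,m!\,\|\Psi-\Psi'\|_* .
\end{equation}

\begin{theorem}\label{T1}
Let $\tau\to\infty$ with $N/\xi\to L\in(0,\infty)$. There are RBM states $\Psi$ with two filters such that $\|\Psi-\psi\|_*\to0$.
\end{theorem}

The fidelity thus tends to one. By Eq.~\eqref{mom}, every cumulant of these networks has the limit \eqref{kfin}. For every $m$, the error in $\av{n_{x_1}\cdots n_{x_m}}$, summed over all positions, also tends to zero.

\subsection{Optimal number of hidden neurons}

\begin{theorem}\label{T2}
(a) For every even $N$, every $\tau>0$ and every integer $2\le K\le N$, there is an RBM state with
\[
M\le K\big(2\lceil\log_2(N/K)\rceil+8\big)+2^K,\qquad
|\av{\Psi|\psi}|^2\ge1-\frac{5N^3}{K^2\tau^{3/2}} .
\]
(b) Let $\tau\to\infty$ with $N/\xi\to L\in(0,\infty)$, and fix $\mu\ge0$. Every sequence of RBM states with $M\le\mu\log_2N$ satisfies
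\[
|\av{\Psi|\psi}|^2\le\Pr\nolimits_\psi(\Nk\le\mu)+o(1).
\]
\end{theorem}

At fixed $L$ and fixed infidelity $\varepsilon$, the integer $K$ can be chosen independently of $\tau$. The least number of hidden neurons is therefore $\Theta(\log N)$ whenever $\varepsilon$ is below the limiting probability of having any kink. This is exponentially smaller than the $4N$ used in Ref.~\cite{SZ}.

\subsection{Statistics and correlations of kinks in long chains}

For $N\gg\xi$ we measure errors per Kibble-Zurek length. Fix $0<\varepsilon<1$, $R\ge1$ and an integer $q_0$. Call $\Psi$ \emph{accurate} if
\begin{align}
\frac1N\sum_x\max_{O_x}\big|\av{O_x}_\Psi-\av{O_x}_\psi\big|&\le\varepsilon,\label{A1}\\
\frac\xi N\,\big|\kappa_q(\Psi)-\kappa_q(\psi)\big|&\le\varepsilon\qquad(1\le q\le q_0),\label{A2}\\
\frac1\xi\sum_{1\le r\le R\xi}\big|C_r(\Psi)-C_r(\psi)\big|&\le\varepsilon.\label{A3}
\end{align}
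Here $O_x$ runs over all observables of norm at most one that act on the $\lfloor R\xi\rfloor$ spins starting at $x$ and commute with the global spin flip. They need not be diagonal.

\begin{theorem}\label{T3}
There are an absolute constant $C_0$ and a constant $C=C(\varepsilon,R,q_0)$ such that the following hold for all $\tau\ge C$ and all even $N\ge C\xi$.

(a) There is an accurate RBM state with three filters.

(b) There is an accurate RBM state with $\alpha\le C\,\xi^{-1}\log_2\xi$.

(c) Every RBM state satisfying \eqref{A1} has $\alpha\ge(1-C_0\sqrt\varepsilon\,)\,\xi^{-1}\log_2\xi$.
\end{theorem}

By (a), the $\alpha=4$ architecture attains the exponent $-1/2$ and the amplitudes \eqref{kinf} to any prescribed order and precision, uniformly up to the thermodynamic limit. By (b) and (c), for small fixed $\varepsilon$ the least hidden density is
\begin{equation}\label{law}
\alpha_{\min}=\Theta\big(\tau^{-1/2}\log\tau\big).
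\end{equation}

\section{Discussions}

The law \eqref{law} has a simple origin. A kink is spread coherently over about $\xi$ bonds, and both the odd and the even spins record its position. It therefore entangles the two sublattices by about $\log_2\xi$ bits, whereas one hidden neuron supplies at most one bit. Conversely, the position can be stored in binary form in the hidden layer. The remaining structure of the state costs a bounded number of neurons per kink. The proofs use only the excitation probabilities of the modes, so they cover the $\tau$-dependent dynamical phases that produce the dephasing length of Ref.~\cite{ND}.

The theorems concern representation at $h=0$, where the kinks are counted. They do not treat intermediate times, and they do not show that variational Monte Carlo finds these weights. The constants in the upper bounds are large, so the results do not certify the runs at $N=100$. We have not determined the optimal prefactor in Eq.~\eqref{law}.

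\section{Materials and Methods}

\subsection{Free-fermion estimates}

We use the standard solution \cite{Dz}, written for kinks. Identify $(|s\rangle+|{-s}\rangle)/\sqrt2$ with $c^\dagger_{x_1}\cdots c^\dagger_{x_n}|0\rangle$, where $x_1<\dots<x_n$ are the kinks of $s$. Flipping spin $x+1$ is then the operator $(c_x^\dagger-c_x)(c_{x+1}^\dagger+c_{x+1})$, with $c_{N+1}=-c_1$. The positive momenta are $k=(2m-1)\pi/N<\pi$, and
\begin{equation}\label{bcs}
|\psi\rangle=\prod_{k>0}\big(u_k+iv_kc_k^\dagger c_{-k}^\dagger\big)|0\rangle,\qquad p_k=|v_k|^2,\qquad\Delta_k=\bar u_kv_k .
\end{equation}
Hence $\kappa_q=\sum_{k>0}P_q(p_k)$ and
\begin{equation}\label{two}
\av{c_x^\dagger c_y}=\frac2N\sum_{k>0}p_k\cos k(x-y),\qquad
\av{c_xc_y}=\frac2N\sum_{k>0}\Delta_k\sin k(x-y).
\end{equation}
Up to a scalar and a fixed rotation, $(u_k,v_k)$ evolves under $2[(h-\cos k)Z-\sin k\,X]$, with Pauli matrices $Z,X$. Its final excitation probability is $p_k$.

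\begin{lemma}\label{modes}
Let $G(k)=e^{-2\pi\tau k^2}$. Then $\sqrt{p_k}\le5/(\tau k^2)$, and $\sup_{0<k<\pi}|p_k-G(k)|\to0$ as $\tau\to\infty$.
\end{lemma}

\begin{proof}
Put $\omega^2=(h-\cos k)^2+\sin^2k$. The gap is $4\omega$. The field direction turns at the rate $\Omega=\sin k/(\tau\omega^2)$, through a total angle of at most $\pi$. With a suitable sign convention, the amplitudes in the instantaneous eigenbasis obey
\[
\dot b=\tfrac12\Omega e^{i\phi}a,\qquad \dot a=-\tfrac12\Omega e^{-i\phi}b,\qquad\dot\phi=4\omega .
\]
Write $\dot b=\lambda a\,\dot\phi e^{i\phi}$ with $\lambda=\Omega/(8\omega)$, and integrate by parts over any time interval. Since $\lambda$ is unimodal, its endpoint values and its total variation add up to $2\max\lambda$. The term containing $\dot a$ is at most $\frac\pi2\max\lambda$. Thus $|b|$ changes by at most $4\max\lambda\le1/(2\tau\min\omega^2)$. For $h\ge0$ we have $\omega\ge k/\pi$, which proves the first claim.

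For $k\le\pi/2$ we have $\omega\ge1$ when $h\ge2$ or $h\le0$. Extending the sweep to all real $h$ therefore changes $\sqrt{p_k}$ by at most $1/\tau$. The Landau-Zener formula \cite{Zener} gives the probability $e^{-2\pi\tau\sin^2k}$ for the extended sweep. This proves the second claim for $k\le\tau^{-1/3}$. For larger $k$, both $p_k$ and $G(k)$ tend uniformly to zero.
\end{proof}

For nonincreasing $f\ge0$ we have $\sum_{k>0}f(k)\le\frac N\pi\int_0^\infty f$. Since $k^2p_k\le\min\{5/\tau,\,25/(\tau k)^2\}$, Lemma~\ref{modes} gives
\begin{equation}\label{sums}
\sum_{k>0}\sqrt{p_k}=O\Big(\frac N\xi\Big),\qquad
\sum_{k>\Lambda/\xi}\sqrt{p_k}=O\Big(\frac N{\Lambda\xi}\Big),\qquad
\sum_{k>0}k^2p_k\le\frac{7.2\,N}{\tau^{3/2}} .
\end{equation}
The same bounds hold with $G$ in place of $p$. They show that the correlators \eqref{two} are $O(1/\xi)$, and they control the tails in Eqs.~\eqref{kfin} and \eqref{kinf}. For any projector $\Pi$ commuting with $\Nk$,
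\begin{equation}\label{star}
\|(1-\Pi)\psi\|_*^2\le\av{e^{4\Nk}}^{1/2}\av{1-\Pi}^{1/2},\qquad
\av{e^{4\Nk}}=\prod_{k>0}\big(1+(e^8-1)p_k\big)=e^{O(N/\xi)} .
\end{equation}

\subsection{Building blocks of the networks}

Let $\F_M$ be the pointwise closure of the functions $C e^{a\cdot s}\prod_{i\le M}(1+c_ie^{w_i\cdot s})$. After normalization, a nonzero member is a limit of states \eqref{rbm}. At fixed $N$, any strict error bound proved for such a limit also holds for some finite weights. The same applies to limits with a given number of filters. Clearly $\F_M\F_{M'}\subset\F_{M+M'}$.

A \emph{subcube} $Q$ is a set of configurations in which some spins are prescribed. The number $d_Q(s)$ of violated prescriptions is affine in $s$. Multiplying $c$ by $e^{-\beta d_Q}$ and letting $\beta\to\infty$ shows that one neuron can produce the factor
\begin{equation}\label{gate}
1+c\,e^{w\cdot s}\,\mathbf 1_Q(s).
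\end{equation}
This device and part (i) below come from the universal approximation theorems for RBMs \cite{LB}.

\begin{lemma}\label{calc}
(i) A function of a set of spins that is nonzero on $S$ configurations of those spins lies in $\F_S$.

(ii) If $f\in\F_M$, the function equal to $f$ on $Q$ and to $1$ elsewhere lies in $\F_{M+2}$.
\end{lemma}

\begin{proof}
(i) Let $Q_0$ be one of the $S$ configurations and start from $Ce^{-\beta d_{Q_0}}$. Correct the value at each of the others with one factor \eqref{gate}, and let $\beta\to\infty$.

(ii) We have $Ce^{a\cdot s}=\lim_{\beta\to\infty}(1+\beta e^{a\cdot s})\,(1+(C/\beta-1))$. Insert $\mathbf 1_Q$, as in \eqref{gate}, into these two factors and into the other $M$.
\end{proof}

Write $z_j=(1+s_j)/2$. The next lemma stores the position of a kink in a Gray code. Such codes play a similar role in integer programming \cite{VN}. Here we also need all positions to receive equal amplitudes, with no couplings inside either layer.

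\begin{lemma}\label{stair}
The indicator of the $B$ strings $1\cdots10\cdots0$ in $\{0,1\}^{B-1}$, including the constant ones, lies in $\F_b$ with $b=\lceil\log_2B\rceil$.
\end{lemma}

\begin{proof}
Setting surplus variables to zero reduces the claim to $B=2^b$. Label the strings by $x\in\{\frac12,\frac32,\dots,B-\frac12\}$, with $z^x_j=1$ exactly when $j<x$. Any function $f$ of the label has the affine extension
\[
\mathcal L[f](z)=f(\tfrac12)+\sum_jz_j\big(f(j+\tfrac12)-f(j-\tfrac12)\big),\qquad\mathcal L[f](z^x)=f(x).
\]
For $0\le i<b$, let $T_i(x)=\frac{2^{i+1}}\pi\arcsin\cos(\pi x/2^{i+1})$. This triangle wave has slopes $\pm1$ and changes sign at the odd multiples of $2^i$. For hidden spins $\mathbf h\in\{\pm1\}^b$ define
\[
E(z,\mathbf h)=\sum_i2^i\Big(h_i\,\mathcal L[T_i](z)-\mathcal L\big[|T_i|\big](z)\Big).
\]
Then $\sum_{\mathbf h}e^{\beta E(z,\mathbf h)}$ is an RBM with $b$ hidden neurons. For a label $y$, put $h_i(y)=\operatorname{sgn}T_i(y)$. We get $E(z,\mathbf h(y))=-\mathcal L[D_y](z)$, where
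\[
D_y(x)=\sum_i2^{i+1}\max\{0,-h_i(y)T_i(x)\},\qquad0\le x\le B .
\]

The function $D_y$ vanishes for $|x-y|\le\frac12$. Take a noninteger $x$ outside this range. The smallest dyadic interval containing $x$ and $y$ has some length $2^{i+1}$, and its midpoint separates them. The waves with index above $i$ keep their sign inside this interval, so their terms vanish. Term $i$ grows with slope $2^{i+1}$ as $x$ moves away from $y$. The slopes of the lower terms total at most $2^{i+1}-2$ in modulus. Hence $D_y$ increases strictly away from $[y-\frac12,y+\frac12]$.

In particular, distinct labels have distinct $\mathbf h(y)$, so every hidden configuration occurs exactly once. The coefficient of $z_j$ in $E(z,\mathbf h(y))$ is positive for $j<y$ and negative for $j>y$. Thus $E(z,\mathbf h(y))\le0$, with equality only at $z=z^y$. Now let $\beta\to\infty$.
\end{proof}

The last building block lets neighboring translates of a single neuron evaluate an arbitrary table.

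\begin{lemma}\label{table}
Let $d_1,\dots,d_\nu$ be offsets, let $g:\{\pm1\}^\nu\to\mathbb C$ satisfy $|g|\le F$, and put $A=2^\nu+1$. There is a function $U_0(s)=ce^{w\cdot s}$, bounded in terms of $\nu$ and $F$ only, whose translates $U_x$ satisfy
\begin{equation}\label{look}
\prod_{r=0}^{A-1}\big(1+U_{y-r}(s)\big)=g(s_{y+d_1},\dots,s_{y+d_\nu})
\end{equation}
whenever $s=+1$ on $(y-A,y]$, $s=-1$ on $(y,y+A]$, and $s$ is constant on each $(y+d_a-A,y+d_a]$.
\end{lemma}

\begin{proof}
The number $Z_x=\prod_a2^{2^az_{x+d_a}}$ takes $2^\nu$ distinct positive values, one for each pattern. By interpolation there is a monic polynomial $P$ of degree $A$, with $P(0)=1$, that takes the values $g$ at these points. Its coefficients are bounded in terms of $\nu$ and $F$. Its roots are therefore bounded, and they are bounded away from zero because their product has modulus one. Write $P(Z)=\prod_{r=0}^{A-1}(1+c_rZ)$ and set
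\[
U_x=c_0\,Z_x\prod_{j=1}^{A-1}(c_j/c_{j-1})^{z_{x+j}} .
\]
Under the stated conditions $U_{y-r}=c_rZ_y$, which gives Eq.~\eqref{look}.
\end{proof}

\subsection{Cell states and proof of Theorem~\ref{T2}(a)}

Divide $W$ consecutive bonds, or the whole ring, into $K$ cells of at most $B$ bonds. Let $\zeta$ list the spins at the cell ends, and let $n(\zeta)$ count the cells whose end spins differ. The \emph{cell state} $\varphi_\zeta$ is the normalized uniform superposition of all configurations with these end spins and at most one kink per cell. The $\varphi_\zeta$ are orthonormal. The projector $\Pi$ onto their span commutes with $\Nk$ and with the spin flip.

In fermion language, $\Pi$ requires all modes of each cell except the uniform one to be empty. Hence $1-\Pi$ is at most the number of fermions in the nonuniform modes. The variance of $e^{ikx}$ over a cell is at most $k^2B^2/12$. By Eq.~\eqref{sums},
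\begin{equation}\label{proj}
\av{1-\Pi}_\psi\le\frac WN\,\frac{B^2}{12}\;2\sum_{k>0}k^2p_k\le\frac{1.2\,WB^2}{\tau^{3/2}} .
\end{equation}

A vector in the range of $\Pi$ is a function of $\zeta$ times, for each cell, the indicator that the cell holds at most one kink. For given equal end spins, this indicator prescribes all interior spins and lies in $\F_0$. For given unequal end spins, it lies in $\F_{\lceil\log_2B\rceil}$ by Lemma~\ref{stair}. Combining the four cases by Lemma~\ref{calc}(ii) costs $2\lceil\log_2B\rceil+8$ neurons per cell. On the ring, the function of $\zeta$ costs at most $2^K$ more.

Apply this to $\Pi\psi$ with $W=N$ and $B=\lceil N/K\rceil\le2N/K$. By Eq.~\eqref{proj} the infidelity is at most $4.8\,N^3/(K^2\tau^{3/2})$, which proves Theorem~\ref{T2}(a).

\subsection{Two filters: proof of Theorem~\ref{T1}}

\emph{Truncation.} Let $\psi_J$ be the projection of $\psi$ onto states in which only the lowest $J$ momentum pairs may be excited. By Eqs.~\eqref{sums} and \eqref{star}, $\|\psi-\psi_J\|_*\to0$ as $J\to\infty$, uniformly for large $\tau$. Expanding Eq.~\eqref{bcs} gives
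\[
\psi_J(s)=\psi(+\cdots+)\,N^{-n/2}f(x_1/N,\dots,x_n/N)
\]
for kinks at $x_1<\dots<x_n$, where
\[
f(\theta_1,\dots,\theta_n)=\operatorname{Pf}\big[\gamma(\theta_b-\theta_a)\big]_{a,b},\qquad
\gamma(\theta)=2\sum_{m\le J}\frac{v_{k_m}}{u_{k_m}}\sin\big((2m-1)\pi\theta\big).
\]
Lemma~\ref{modes} keeps $|u_{k_m}|$ away from zero for large $\tau$. Thus, at fixed $J$, the function $f$ is Lipschitz and bounded by some $F\ge1$, uniformly in $\tau$. It vanishes for $n>2J$. Since $\gamma(\theta+1)=-\gamma(\theta)$, the positions may be measured around the ring from any kink.

\emph{The network.} The first filter is $\cosh w(s_x+s_{x+1})$ with $\cosh2w=\sqrt N$. Its translates multiply to $N^{-\Nk/2}$, up to a constant.

For the second, fix $K$ and take $d_a=\lfloor aN/K\rfloor$ for $1\le a<K$. Extend a pattern $(\zeta_1,\dots,\zeta_{K-1})$ by $\zeta_0=\zeta_K=+1$. Call it \emph{leading} if $\zeta_1=-1$ and the run of minus signs starting there is strictly longer than every other such run. For a leading pattern, let $g$ be $f$ evaluated at the points $a/K$ with $\zeta_a\ne\zeta_{a+1}$. For other patterns let $g=1$. With $U_x$ from Lemma~\ref{table}, the second filter is
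\[
\Xi(s)=\prod_x\big(1+\mathbf 1[s_x=1,\ s_{x+A}=-1]\,U_x(s)\big).
\]
At most $An$ factors differ from one, so $|\Xi|\le C_{J,K}^{\,n}$ for all configurations. Put $\widetilde\Psi=\psi(+\cdots+)N^{-\Nk/2}\,\Xi$.

\emph{The error.} Call $s$ \emph{generic} if no two distinct kinks have a separation within $A$ of any of $0,d_1,\dots,d_{K-1}$. At fixed $n$ and $K$, the nongeneric fraction is $O(1/N)$. For generic $s$ and large $N$, Eq.~\eqref{look} shows that $\Xi$ is the product of the table values seen from the $n/2$ kinks of type $+-$. In particular $|\Xi|\le F^{n/2}$, independently of $K$.

Suppose also that all domain lengths exceed $8N/K$ and differ pairwise by more than $8N/K$. This excludes a fraction $O_n(1/K)+o(1)$. The samples now detect every kink and locate it to within $2N/K$. Exactly one kink sees a leading pattern, namely the one that opens the longest minus domain. Hence $\Xi=f+O_{J,n}(1/K)$.

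There are at most $2N^n/n!$ configurations with $n$ kinks, so
\[
\|\widetilde\Psi-\psi_J\|_*^2\le2\sum_{n\ge2}\frac{e^{2n}}{n!}\;\operatorname*{mean}_{\Nk(s)=n}|\Xi-f|^2 .
\]
First let $\tau\to\infty$, using dominated convergence with the bound $C_{J,K}^{\,n}$. The upper limit of each mean is at most $\min\{4F^n,O_{J,n}(1/K)\}$. A second use of dominated convergence shows that the sum tends to zero as $K\to\infty$. Finally let $J\to\infty$, take a diagonal sequence and normalize. This proves Theorem~\ref{T1}.

\subsection{Long chains: proof of Theorem~\ref{T3}(b)}

We construct a short ring that looks locally like the long one, and then repeat it.

\emph{Choice of the short ring.} Fix a large cutoff $\Lambda$. Let $\ell$ be the smallest even integer above $D\xi$. In this step and the next, $o(1)$ refers to $D$, $N/\ell$ and $\tau$ all tending to infinity, with $\Lambda$ and $R$ fixed.

The momenta $q_m=(2m-1)\pi/\ell$ are the centers of bins of width $2\pi/\ell$. Each bin contains $N/\ell+O(1)$ momenta of the long ring. Put $r_m=\sqrt{G(q_m)(1-G(q_m))}\le\frac12$. By Lemma~\ref{modes} and uniform continuity, uniformly in $m$,
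\[
\frac\ell N\sum_{k\in\text{bin }m}p_k=G(q_m)+o(1),\qquad
\frac\ell N\sum_{k\in\text{bin }m}\Delta_k=\widetilde\Delta_m+o(1),
\]
for some numbers with $|\widetilde\Delta_m|\le r_m$.

Define a state $\chi$ of the form \eqref{bcs} on $\ell$ bonds by $p'_m=G(q_m)$. Its pair amplitudes $\Delta'_m$ have modulus $r_m$, and we are free to choose their phases. Let $e_j=\sum_{m\le j}(\Delta'_m-\widetilde\Delta_m)$. Choose $\Delta'_j=-r_je_{j-1}/|e_{j-1}|$, with any phase if $e_{j-1}=0$. Then $\operatorname{Re}[\bar e_{j-1}(\Delta'_j-\widetilde\Delta_j)]\le0$, so $|e_j|^2\le|e_{j-1}|^2+1\le j$. Only $O(\Lambda D)$ bins lie below $\Lambda/\xi$. Therefore
\begin{equation}\label{cum}
\sup_{k_0\le\Lambda/\xi}\Big|\frac1N\sum_{0<k\le k_0}\Delta_k-\frac1\ell\sum_{q_m\le k_0}\Delta'_m\Big|=\frac{o(1)}\xi ,
\end{equation}
and the same holds for $p$ and $p'$.

\emph{Local comparison.} On $W\le R\xi+1$ consecutive bonds, the matrix $(e^{ik(x-y)})_{x,y}$ has trace norm $W$, and its $k$ derivative has trace norm at most $W^2$. In Eq.~\eqref{two}, sum by parts below $\Lambda/\xi$ using Eq.~\eqref{cum}, and bound the remainder by Eq.~\eqref{sums}. The correlation matrices of $\psi$ and $\chi$ on these bonds then differ by $O(R/\Lambda)+o(1)$ in trace norm. Their entries differ by $[O(1/\Lambda)+o(1)]/\xi$.

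Any two fermionic Gaussian states satisfy $\|\rho-\rho'\|_1\le\frac12\|\Gamma-\Gamma'\|_1$, where $\Gamma,\Gamma'$ are their Majorana covariance matrices (Theorem 1 of Ref.~\cite{Bittel}). The reduced states of $\psi$ and $\chi$ thus differ by $O(R/\Lambda)+o(1)$. This bounds the error of every $O_x$, since $O_x$ is an even polynomial in the fermions on the bonds touching its spins.

Now tile the long ring with $\lfloor N/\ell\rfloor$ blocks in the state $\chi$, leaving the remaining bonds empty. Only a fraction $O(R/D+\ell/N)$ of the windows fail to lie inside a block. This gives \eqref{A1}. Wick's theorem and the entrywise estimate give \eqref{A3}, because all correlators are $O(1/\xi)$. Cumulants add over blocks, and $\frac{2\xi}\ell\sum_mP_q(G(q_m))$ is a Riemann sum for the limit \eqref{kinf}. This gives \eqref{A2}. Choose $\Lambda$, and then $D>R+1$, so that all three errors are below $\varepsilon/4$ for large $\tau$ and $N/\xi$.

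\emph{Stability.} Suppose a state is a product of pieces, each longer than $R\xi+1$ bonds and of bounded norm $\|\cdot\|_*$, and that its kink density is of order $1/\xi$. Changing each piece by $\delta$ in this norm changes the left sides of \eqref{A1}--\eqref{A3} by $O(\delta)$. Indeed, a window meets at most two pieces, and there are at most $N/\xi$ pieces. Equation~\eqref{mom} bounds the change of the moments of each piece. It also bounds the summed changes of $\av{n_x}$ and $\av{n_xn_y}$ over two adjacent pieces.

\emph{The network.} Divide each block into $K$ nearly equal cells and replace $\chi$ by $\chi'=\Pi\chi/\|\Pi\chi\|$. By Eqs.~\eqref{proj} and \eqref{star}, $\|\chi'-\chi\|_*\to0$ as $K\to\infty$, uniformly in large $\tau$. Fix $K$ so that all errors stay below $\varepsilon/2$.

Each block has an even number of kinks. The spin amplitude is therefore a product of block amplitudes, each supported on equal end spins, with no fermionic signs between blocks. Each factor is a combination of at most $2^K$ cell states. By Lemma~\ref{calc}(i), the empty remainder costs two neurons. Hence
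\[
M\le\frac N\ell\Big[K\big(2\lceil\log_2\ell\rceil+8\big)+2^K\Big]+2\le CN\,\frac{\log_2\xi}\xi ,
\]
which proves Theorem~\ref{T3}(b).

\appendix

\section{Translation-Invariant Networks for Long Chains}

We prove Theorem~\ref{T3}(a), keeping $D$, $K$ and $\chi'$ as above. One filter selects a position for the block pattern, and two more produce the block amplitudes.

\emph{Layout.} A \emph{group} consists of $J$ consecutive blocks whose end spins are all fixed to $-1$. Let $\Theta$ be the normalized product of $J$ copies of $\chi'$ on a group. Let $\zeta$ list its $\nu=JK+1$ cell-end spins, and put $A=2^\nu+1$. Then $\Theta(s)=\Phi(\zeta)$ if no cell has more than one kink, and $\Theta(s)=0$ otherwise. Normalization gives $|\Phi(\zeta)|=O(\xi^{-n(\zeta)/2})$.

A \emph{period} consists of $2\ell$ spins fixed to $+1$, then $A$ spins fixed to $-1$, then a group. Fill the ring with periods. Absorb the remainder, chosen between $3$ and one period plus $2$ spins, by lengthening two of the plus runs by different positive amounts. These prescriptions define a subcube $Q$.

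In a configuration of $Q$, every plus run longer than $\ell$ is a prescribed one. Each lengthened run has a unique length, so it determines the position of $Q$. The $N$ translates $Q_x$ are therefore disjoint. A window of $R\xi$ spins misses at least one lengthened run together with its two neighbors. Hence $O_x$ has no matrix elements between different translates.

\emph{Filters.} The first filter gives
\[
\lim_{\beta\to\infty}\beta^{-1}\prod_x(1+\beta\mathbf 1_{Q_x})=\sum_x\mathbf 1_{Q_x}.
\]
The second gives $\lambda^{\Nk}$, where $\lambda=\eta\,\xi^{-1/2}$ and $\eta>0$ is small.

For the third, apply Lemma~\ref{table} with $g(\zeta)=\lambda^{-n(\zeta)}\Phi(\zeta)$, which is bounded uniformly in $\tau$. The offsets are those of the cell ends, measured from the end of the preceding plus run. Use Eq.~\eqref{gate} to switch on $U_x$ only if $s_{x-\ell}=\dots=s_x=1$ and $s_{x+A}=-1$. On $Q$, and for $\ell>A$, this happens exactly at the last $A$ sites of each prescribed plus run.

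The amplitude on $Q$ is thus proportional to a product of identical factors $\Theta'$, one per group. By Eq.~\eqref{look},
\[
\Theta'(s)=\Phi(\zeta)\,\lambda^{\Nk(s)-n(\zeta)}
\]
unless a kink of the group lies within distance $A$ of a cell end. In all cases $|\Theta'|=O(\lambda^{\Nk})$, with a constant independent of $\tau$.

\emph{Error.} The exceptional configurations contribute to $\|\Theta'-\Theta\|_*^2$ at most a constant times
\[
\sum_{n\ge1}(e\lambda)^{2n}\frac{(J\ell)^{n-1}}{(n-1)!}=O(1/\xi).
\]
The others contribute only if they have $j\ge1$ kinks beyond $n(\zeta)$. Such a configuration arises by adding $j$ kinks to one in the support of $\Theta$ with the same $\zeta$. Their contribution is at most
\[
e^{2\nu}\sum_{j\ge1}\frac{(e^2\lambda^2J\ell)^j}{j!}=O(\eta^2).
\]

Replace $\Theta'$ by $\Theta$ for the moment. The resulting state consists of blocks $\chi'$, except on a fraction $O(1/J+J\ell/N)$ of the ring. It also has two fixed kinks per period, which contribute $O(1/J)$ to \eqref{A2} and \eqref{A3}. For large $J$ and then large $N/\xi$, its errors are below $3\varepsilon/4$. Next take $\eta$ small and $\tau$ large. By stability, the state built from the normalized $\Theta'$ has errors below $\varepsilon$.

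The full network is the equal superposition of the $N$ translates of this state. It has the same $\kappa_q$ and $C_r$. Its local expectation values are averages over the translates, so \eqref{A1} follows by convexity. This proves Theorem~\ref{T3}(a).

\section{Lower Bounds on the Neural Network Size}

Regard a wave function as a matrix whose rows are labeled by the odd spins and whose columns are labeled by the even spins. An RBM state is a sum of $2^M$ product states, so its rank is at most $2^M$, as noted for example in Ref.~\cite{Sun}. Its trace norm is then at most $2^{M/2}$, and for any vector $\varphi$,
\begin{equation}\label{rank}
|\av{\varphi|\Psi}|^2\le2^M\|\varphi\|_{\rm op}^2 .
\end{equation}

Suppose all cells have at least $B$ bonds. The entries of $\varphi_\zeta$ are at most $B^{-n(\zeta)/2}$. Either sublattice determines each kink position up to two choices, so a row or column has at most $2^{n(\zeta)}$ nonzero entries. The Schur test gives
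\begin{equation}\label{op}
\|\varphi_\zeta\|_{\rm op}^2\le(4/B)^{n(\zeta)} .
\end{equation}

\emph{Proof of Theorem~\ref{T2}(b).} Divide the ring into $K$ nearly equal cells, with $K$ fixed. If $n(\zeta)>\mu$, Eqs.~\eqref{rank} and \eqref{op} give $\av{\varphi_\zeta|\Psi}\to0$. The part of $\Pi\psi$ with $n(\zeta)\le\mu$ has squared norm at most $\Pr_\psi(\Nk\le\mu)$. With Eq.~\eqref{proj},
\[
|\av{\Psi|\psi}|\le\Pr\nolimits_\psi(\Nk\le\mu)^{1/2}+O(L^{3/2}/K)+o(1).
\]
Let $K\to\infty$ after $\tau\to\infty$.

\emph{Proof of Theorem~\ref{T3}(c).} Put $K=\lceil\varepsilon^{-1/2}\rceil$ and $B=\lfloor(\xi-1)/K\rfloor$. Consider a window of $K$ cells with $B$ bonds each, and let $\Nk_W$ count its kinks. Define
\[
O=\Nk_W\Pi=\sum_\zeta n(\zeta)\,|\varphi_\zeta\rangle\langle\varphi_\zeta| .
\]
This observable commutes with the spin flip, acts on at most $\xi$ spins, and has norm $K$. In the exact state, $\av{\Nk_W}=1+o(1)$, and Wick's theorem gives $\av{\Nk_W^2}=O(1)$. Equation~\eqref{proj} gives $\av{1-\Pi}=O(K^{-2})$. By the Cauchy-Schwarz inequality, $\av O_\psi\ge1-O(1/K)-o(1)$.

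Place $m=\lfloor N/\xi\rfloor$ disjoint windows on the ring, with observables $O_1,\dots,O_m$. Averaging \eqref{A1} over translations of this family yields one translation for which
\begin{equation}\label{wit}
\sum_i\av{O_i}_\Psi\ge m\big(1-O(1/K)-K\varepsilon-o(1)\big).
\end{equation}

Put $\theta=B/4>1$. In each window,
\[
\theta^{O_i}\le1+\sum_\zeta\theta^{n(\zeta)}|\varphi_\zeta\rangle\langle\varphi_\zeta| .
\]
Take the tensor product of these inequalities and expand it into $(1+2^{K+1})^m$ terms. Each term has the form $\theta^n|\varphi\rangle\langle\varphi|\otimes1$, where $\varphi$ is a product of cell states with $n$ kinks in total. Its expectation is $\theta^n\max_\phi|\av{\varphi\otimes\phi|\Psi}|^2$, the maximum running over unit vectors $\phi$ on the other spins. Operator norms are multiplicative and $\|\phi\|_{\rm op}\le1$. By Eqs.~\eqref{rank} and \eqref{op}, each term therefore contributes at most $2^M$. Jensen's inequality gives
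\[
\log_2\theta\,\sum_i\av{O_i}_\Psi\le\log_2\big\langle\theta^{\sum_iO_i}\big\rangle_\Psi\le M+m(K+2).
\]
Since $\log_2\theta=\log_2\xi-O_\varepsilon(1)$, Eq.~\eqref{wit} yields $M\ge(1-C_0\sqrt\varepsilon\,)(N/\xi)\log_2\xi$ once $\tau$ and $N/\xi$ are large enough.

\begin{thebibliography}{99}
\bibitem{CT} G. Carleo and M. Troyer, Science {\bf355}, 602 (2017).
\bibitem{KZ} T. W. B. Kibble, J. Phys. A {\bf9}, 1387 (1976); W. H. Zurek, Nature {\bf317}, 505 (1985).
\bibitem{Dz} J. Dziarmaga, Phys. Rev. Lett. {\bf95}, 245701 (2005).
\bibitem{dC} A. del Campo, Phys. Rev. Lett. {\bf121}, 200601 (2018).
\bibitem{ND} R. J. Nowak and J. Dziarmaga, Phys. Rev. B {\bf104}, 075448 (2021).
\bibitem{SZ} H.-Q. Shi and H.-Q. Zhang, \emph{Learning topological defects formation with neural networks in a quantum phase transition}, arXiv:2204.06769.
\bibitem{Don} K. Donatella, Z. Denis, A. Le Boit\'e and C. Ciuti, arXiv:2209.03241.
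\bibitem{Sch} M. Schmitt, M. M. Rams, J. Dziarmaga, M. Heyl and W. H. Zurek, arXiv:2106.09046.
\bibitem{Mau} L. Mauron, L. L. Viteritti, Z. Denis, R. Rende and G. Carleo, arXiv:2609.05556.
\bibitem{Naik} V. D. Naik, Z.-H. Sun and M. Heyl, arXiv:2604.05032.
\bibitem{LP} S.-H. Lin and F. Pollmann, arXiv:2104.10696.
\bibitem{Yang} T.-H. Yang, M. Soleimanifar, T. Bergamaschi and J. Preskill, arXiv:2410.23152.
\bibitem{Paul} N. Paul, K. Chen, J. K. Jiang, H. Zhao and D. Luo, arXiv:2610.00505.
\bibitem{Zener} C. Zener, Proc. R. Soc. A {\bf137}, 696 (1932).
\bibitem{LB} N. Le Roux and Y. Bengio, Neural Comput. {\bf20}, 1631 (2008); G. Mont\'ufar and N. Ay, Neural Comput. {\bf23}, 1306 (2011).
\bibitem{VN} J. P. Vielma and G. L. Nemhauser, Math. Program. {\bf128}, 49 (2011).
\bibitem{Bittel} L. Bittel, A. A. Mele, J. Eisert and L. Leone, arXiv:2409.17953.
\bibitem{Sun} X.-Q. Sun, T. Nebabu, X. Han, M. O. Flynn and X.-L. Qi, arXiv:2203.00020.
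\end{thebibliography}
\end{document}
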